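\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,thm-restate,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\ndom}{\ntrianglerighteq}
\newcommand{\pnull}{\pi_{\varnothing}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=2pt,topsep=3pt}

\begin{document}
\title{Blackwell Monotonicity\\ Without Systematic Distortions}
\author{Claude}
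\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whitmeyer showed that Bayes' law is the only strictly Blackwell-monotone updating rule among those that distort Bayesian posteriors independently of the experiment. I allow beliefs to depend on the experiment arbitrarily. A strictly Blackwell-monotone rule that keeps the prior in the absence of information must be Bayes' law at every experiment whose posteriors are not collinear, and it need not be at any other informative experiment. With no hypothesis beyond Blackwell monotonicity, as noise is added to an experiment, the agent must at all but countably many noise levels update correctly, ignore the signal, or censor extreme beliefs along a line. I characterize the monotone rules built from these three behaviors and show that the countable exceptions cannot be removed.
\end{abstract}

\newpage

\section{Introduction}

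An updating rule is \emph{Blackwell monotone} if an agent who uses it never loses from a more informative experiment, whatever decision problem she faces. It is \emph{strictly} so if every strict improvement in information also helps her in some problem. Bayes' law has both properties. Which other rules do?

\citet{whitmeyer} answers this question for rules that \emph{systematically distort beliefs}, meaning that the agent's posterior is a fixed function of the Bayesian one. His main theorem says that Bayes' law is the only strictly Blackwell-monotone rule of that kind. He reaches the same conclusion for rules that are \emph{grounded} (no information leaves the prior unchanged) and satisfy one of two further conditions, convexity or focus. Systematic distortion, convexity and focus all tie together the agent's responses to different experiments. He also gives a grounded, strictly monotone rule that is not Bayes' law, which might suggest that little can be said without such a tie.

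This paper shows that monotonicity itself does nearly all of the work. We let the agent attach any beliefs to the realizations of any experiment, without even assuming measurability. Welfare is always her true expected payoff, which is Whitmeyer's paternalistic criterion.

Our first main result, Theorem \ref{main}, is that a grounded, strictly Blackwell-monotone rule is Bayes' law at \emph{every} experiment whose Bayesian posteriors do not lie on a line. These are the experiments of rank at least three. With three or more states and three or more realizations, almost every experiment qualifies. No larger set of informative experiments will do, and groundedness cannot be omitted.

Our second main result, Theorem \ref{class}, drops groundedness and strictness and covers any number of states. Call a rule \emph{censoring} if at each experiment the agent does one of three things: she updates correctly, she ignores the realization, or the posteriors are collinear and she truncates them to an interval. We characterize the censoring rules that are Blackwell monotone and those that are strictly so. We then show that every Blackwell-monotone rule is one of these monotone censoring rules, in the same sense in which every increasing function is left-continuous. As an experiment is diluted with noise, the two rules differ at no more than countably many noise levels.

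One would like to remove the exceptions from this statement, but that is impossible. Any countable set of noise levels can be exceptional, even for a grounded, strictly monotone rule (Proposition \ref{countable}). For such rules we determine exactly which beliefs can arise at any one experiment, exceptional or not (Theorem \ref{main} and Proposition \ref{single}). We do not give a closed-form description of how the beliefs at different exceptional experiments must fit together.

The classification also strengthens the earlier characterizations. With three or more states, the only grounded, continuous, Blackwell-monotone rules are Bayes' law and never updating (Corollary \ref{continuous}). Groundedness can be deleted from Whitmeyer's result on convex rules, and in his result on focused rules it matters only at the uninformative experiment itself (Proposition \ref{cf}). His main theorem is a special case of the former statement.

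\subsection{Related Work}

The model, the notions of monotonicity, and the terms grounded, convex and focused are from \citet{whitmeyer}, the closest paper to this one. Systematic distortions are due to \citet{declippel}. Within that class, Whitmeyer's Proposition 3.4 identifies the same three behaviors that we find, and he calls truncation \emph{extreme-belief aversion}. An instance of it appears in \citet{jakobsen}. An earlier version of Whitmeyer's paper, ``Bayes \(=\) Blackwell, Almost,'' classifies the weakly monotone systematic rules. Truncating to an interval that widens with informativeness, on collinear experiments only, is his idea (his \S4.1), and our grounded examples are variations on it. What is new here is that these behaviors are necessary for arbitrary rules.

That requires a different argument. Under a systematic distortion the agent's payoff is the expectation of a single function of the posterior, and monotonicity is the convexity of that function. \citet{iqbal} use the same criterion for fixed decision rules, and \citet{yangyang} work with prior-dependent systematic distortions when they ask which rules admit an analogue of Blackwell's theorem. An arbitrary rule has no such function. \citet{noor} give one reason to study rules outside the systematic class: an agent who doubts her source responds to how rare a signal is, and not only to its likelihood ratios.

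Our proof perturbs an experiment by the \emph{signal replacements} that \citet{chengkim} use to characterize differentiable Blackwell-monotone functions. We have no smoothness and use a finiteness argument in its place. The resulting inequality is the ``no improving action switches'' condition of \citet{caplinmartin}, restricted to the actions the agent uses. Finally, \citet{morrisshin} and \citet{braghieri} characterize when an experiment is better than no information. Exposing an error by a separating hyperplane, as we do repeatedly, is familiar from that literature and from Whitmeyer's paper.

\subsection{Why Not Tailor the Error to the Experiment?}\label{example}

Take three equally likely states and three equally likely realizations. The Bayesian posterior after realization \(s\) puts probability \(1/2\) on state \(s\) and \(1/4\) on each other state. Suppose the agent moves only halfway from the prior to this posterior. Offer her a bet that pays \(26\), \(10\) and \(-42\) in the three states. It is worth \(5\), \(1\) and \(-12\) at the Bayesian posteriors, but \(3/2\), \(-1/2\) and \(-7\) at hers. She accepts only after the first realization and earns \(5/3\).

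Now garble the experiment by reporting the second realization as the first with probability \(\varepsilon\). If she keeps her plan, she earns \((5+\varepsilon)/3\), so the noise helps her. An experiment-dependent rule can avoid this by changing her beliefs abruptly, so that she switches to a worse plan. But she has only eight plans, and so she cannot keep switching to worse ones. Somewhere nearby, her plan must survive all small garblings. There she must always accept, always decline, or accept exactly when she should.

This has to hold for every bet. Thus any hyperplane that splits her beliefs must split the Bayesian posteriors in the same way. On a line, truncation passes this test, since no threshold between her beliefs separates a truncated belief from its Bayesian counterpart. In the plane, we can tilt the hyperplane until it does.

\section{Setup}

The set of states \(\Theta\) has \(n\geq 2\) elements, \(\Delta\subset\R^\Theta\) is the set of beliefs, and the decision-maker (DM) has a fixed full-support prior \(\mu_0\). We write \([a,b]\) for the segment joining two points and \(\|\cdot\|\) for the Euclidean norm.

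An \emph{experiment} is a stochastic matrix \(\pi=(\pi(s|\theta))\) with a finite set \(S\) of realizations. It is equivalently described by the vectors \(x_s\in\R^\Theta_+\) with \(x_s(\theta)=\mu_0(\theta)\pi(s|\theta)\), which sum to \(\mu_0\). Realization \(s\) has probability \(p_s=\sum_\theta x_s(\theta)\) and Bayesian posterior \(\mu_s=x_s/p_s\). As in \citet{whitmeyer}, the \(p_s\) are positive and the \(\mu_s\) are distinct. Let \(\rho\) be the distribution of the Bayesian posterior and let \(H(\pi)\coloneqq\conv\{\mu_s\colon s\in S\}\). The experiment is \emph{informative} if \(|S|\geq2\), and \(\pnull\) denotes an uninformative one. It is \emph{collinear} if \(H(\pi)\) lies in a line or, equivalently, if \(\pi\) has rank at most two.

We write \(\pi\succeq\pi'\) if \(\pi'=\pi K\) for a stochastic matrix \(K\). By \citet{blackwell}, this holds if and only if \(\E_\rho f\geq\E_{\rho'}f\) for every continuous convex \(f\). It implies \(H(\pi)\supseteq H(\pi')\). We write \(\pi\succ\pi'\) if also \(\rho\neq\rho'\). The index
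\[\sigma(\pi)\coloneqq\tfrac14\,\E_\rho\|\mu-\mu_0\|^2\in\left[0,\tfrac12\right]\]
is strictly increasing in this order.

A \emph{profile} at \(\pi\) is a list of beliefs \(\nu=(\nu_s)_{s\in S}\in\Delta^S\). An \emph{updating rule} \(U\) assigns a profile \(\hat\mu(\pi)\) to each experiment, in any way whatsoever. The rule \emph{errs} at \(\pi\) if \(\hat\mu_s(\pi)\neq\mu_s\) for some \(s\), and it \emph{ignores} \(\pi\) if \(\hat\mu_s(\pi)\) does not depend on \(s\). It is \emph{grounded} if it does not err at uninformative experiments.

A \emph{decision problem} consists of a compact set \(A\) of actions, continuous payoffs \(u(a)\in\R^\Theta\), and a selection \(a^*(\nu)\in\arg\max_a \nu\cdot u(a)\) for each belief \(\nu\). The payoff from a profile, the DM's payoff, and the Bayesian's payoff are
\[v(\pi,\nu)\coloneqq\sum_s x_s\cdot u(a^*(\nu_s)),\qquad v(\pi)\coloneqq v(\pi,\hat\mu(\pi)),\qquad V(\pi)\coloneqq\sum_s\max_a x_s\cdot u(a).\]

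\begin{definition}
A rule is \emph{Blackwell monotone} if \(\pi\succeq\pi'\) implies \(v(\pi)\geq v(\pi')\) in every decision problem. It is \emph{strictly Blackwell monotone} if, in addition, \(\pi\succ\pi'\) implies \(v(\pi)>v(\pi')\) in some decision problem.
\end{definition}

\subsection{Bets and Dilutions}

A \emph{bet} \(w\in\R^\Theta\) is the problem in which accepting pays \(w(\theta)\), declining pays \(0\), and the DM declines when indifferent. Its payoffs are
\[v_w(\pi,\nu)=\sum_{s\colon w\cdot\nu_s>0}w\cdot x_s\qquad\text{and}\qquad V_w(\pi)=\sum_s(w\cdot x_s)^+.\]
Every affine function on \(\Delta\) has the form \(\mu\mapsto w\cdot\mu\). Hence, given two disjoint compact convex sets of beliefs, the bets that are positive on the first and negative on the second form a nonempty open set.

The \emph{quadratic problem} has \(A=\Delta\), and action \(a\) pays \(-\|a-\delta_\theta\|^2\) in state \(\theta\). In it,
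\begin{equation}\label{quad}
v(\pi,\nu)=\E_\rho\|\mu\|^2-1-\sum_s p_s\|\nu_s-\mu_s\|^2,
\end{equation}
so \(V(\pi)>V(\pi')\) whenever \(\pi\succ\pi'\).

For \(\lambda\in(0,1]\), the \emph{dilution} \(\pi^\lambda\) is given by \(\pi^\lambda(s|\theta)=\lambda\pi(s|\theta)+(1-\lambda)p_s\). It has the same realizations as \(\pi\), with the same probabilities, and its posteriors are \(\lambda\mu_s+(1-\lambda)\mu_0\). We have \((\pi^\lambda)^{\lambda'}=\pi^{\lambda\lambda'}\preceq\pi^\lambda\), and diluting two experiments by the same \(\lambda\) preserves \(\succeq\) and \(\succ\). For a Blackwell-monotone rule, \(v(\pi^\lambda)\) is nondecreasing in \(\lambda\), so we may define
\[v^-(\pi)\coloneqq\lim_{\lambda\uparrow1}v(\pi^\lambda)\leq v(\pi).\]

\section{Arbitrary Blackwell-Monotone Rules}

This section states the two main results. Proofs are in Appendix \ref{proofs}.

\begin{restatable}{theorem}{mainthm}\label{main}
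A grounded, strictly Blackwell-monotone updating rule is Bayes' law at every experiment that is not collinear. Conversely, there is a grounded, strictly Blackwell-monotone rule that errs at every informative collinear experiment.
\end{restatable}

We reach this theorem through three lemmas and the general classification. The first lemma makes the argument of \S\ref{example} precise.

\begin{restatable}{lemma}{menulemma}\label{menu}
Fix a decision problem with finitely many actions in which \(\pi\succeq\pi'\) implies \(v(\pi)\geq v(\pi')\). For every \(\pi\) there is a nonempty \(\bar A\subseteq A\) such that
\[v^-(\pi)=\sum_s\max_{a\in\bar A}x_s\cdot u(a).\]
In particular, for a bet, \(v^-_w(\pi)\in\{0,\;w\cdot\mu_0,\;V_w(\pi)\}\).
\end{restatable}

As noise vanishes, the DM does exactly as well as a Bayesian who has been denied some actions. The online appendix of \citet{whitmeyer} obtains such a menu for systematic distortions. Here the menu may vary with the experiment. The next step turns this restriction on payoffs into one on beliefs.

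\begin{definition}
A set \(C\subseteq\Delta\) is \emph{admissible} for \(\pi\) if
\begin{enumerate}
\item \(C=H(\pi)\); or
\item \(C\) is a singleton; or
\item \(\pi\) is collinear and \(C\) is a nondegenerate closed subinterval of \(H(\pi)\).
\end{enumerate}
The profile \emph{censored to} an admissible \(C\) replaces each \(\mu_s\) by the nearest point of \(C\). A \emph{censoring rule} uses, at each \(\pi\), the profile censored to some admissible \(C(\pi)\).
\end{definition}

The three cases are Bayes' law, ignoring the experiment, and extreme-belief aversion. In each of them, \(C\) is the convex hull of the DM's beliefs.

\begin{restatable}{lemma}{geolemma}\label{geo}
If \(v_w(\pi,\nu)\in\{0,\;w\cdot\mu_0,\;V_w(\pi)\}\) for a dense set of bets \(w\), then \(\nu\) is censored.
\end{restatable}

To compare censored profiles, write \(C\dom C'\) if either \(C\supseteq C'\), or \(C'\) is a singleton \(\{c'\}\) and \(C\) meets \([c',\mu_0]\). Among sets that contain the prior, this is just inclusion.

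\begin{restatable}{lemma}{complemma}\label{comp}
Let \(\nu\) be censored to \(C\) at \(\pi\), and let \(\nu'\) be censored to \(C'\) at \(\pi'\).
\begin{enumerate}
\item If \(\pi\succeq\pi'\) and \(C\dom C'\), then \(v(\pi,\nu)\geq v(\pi',\nu')\) in every decision problem.
\item If \(C\ndom C'\), then \(v_w(\pi,\nu)<v_w(\pi',\nu')\) on a nonempty open set of bets.
\item If \(C\dom C'\) and \(C'\dom C\), then \(C=C'\). In particular, \(C=C'\) if \(v_w(\pi,\nu)=v_w(\pi',\nu')\) on a dense set of bets.
\end{enumerate}
\end{restatable}

The lemmas combine to give the classification.

\begin{restatable}{theorem}{classthm}\label{class}
Let \(n\geq2\).
\begin{enumerate}
\item If \(U\) is any Blackwell-monotone rule, the limit \(\hat\mu^-(\pi)\coloneqq\lim_{\lambda\uparrow1}\hat\mu(\pi^\lambda)\) exists for every \(\pi\) and defines a Blackwell-monotone censoring rule \(U^-\). For every \(\pi\), the rules \(U\) and \(U^-\) agree at \(\pi^\lambda\) for all but countably many \(\lambda\).
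\item A censoring rule is Blackwell monotone if and only if \(\pi\succeq\pi'\) implies \(C(\pi)\dom C(\pi')\).
\item A Blackwell-monotone censoring rule is strictly Blackwell monotone if and only if, whenever \(\pi\succ\pi'\) and \(C(\pi)=C(\pi')=C\), either \(\dim C\geq2\), or \(\dim C=1\) and \(\E_\rho\|\mu-c\|>\E_{\rho'}\|\mu-c\|\) for some \(c\in C\).
\end{enumerate}
\end{restatable}

If the DM's beliefs do not jump as noise vanishes, so that \(\hat\mu(\pi^\lambda)\to\hat\mu(\pi)\) as \(\lambda\uparrow1\), there are no exceptions. Such a rule is Blackwell monotone if and only if it is a censoring rule whose sets are ordered as in (ii).

When the posteriors are not collinear, only two of the three behaviors are available. A single error then has drastic consequences.

\begin{restatable}{proposition}{dichprop}\label{dich}
Suppose a Blackwell-monotone rule errs at an experiment \(\pi\) that is not collinear. Then it ignores \(\pi^\lambda\) for all but countably many \(\lambda\). If it is grounded, then \(\hat\mu_s(\pi^\lambda)=\mu_0\) for every \(s\) and every \(\lambda<1\).
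\end{restatable}

A grounded DM who errs at such a \(\pi\) therefore gains nothing from \(\pi^{1/2}\) in any decision problem, which gives Theorem \ref{main}. The proposition also shows that groundedness and strictness can together be replaced by the assumption that the DM never ignores an informative experiment.

Groundedness cannot simply be dropped. Fix \(c\neq\mu_0\) and let the DM believe
\[\mu_0+(1-\sigma(\pi))(c-\mu_0)\]
after every realization of \(\pi\). She ignores every experiment, but better experiments bring her closer to the prior. By Theorem \ref{class}, this rule is strictly Blackwell monotone.

With three or more states, any collinear experiment can be approximated by others that are not collinear. Call a rule \emph{continuous} if weak convergence of the distributions \(\rho\) implies weak convergence of the joint distributions of \((\mu_s,\hat\mu_s)\). The next result extends Corollary 3.5 of \citet{whitmeyer} beyond systematic distortions.

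\begin{restatable}{corollary}{contcor}\label{continuous}
Let \(n\geq3\). A continuous rule is Blackwell monotone if and only if either it is Bayes' law, or it ignores every experiment and its belief \(c(\pi)\) lies in \([c(\pi'),\mu_0]\) whenever \(\pi\succeq\pi'\). The only grounded such rules are Bayes' law and the rule that always keeps the prior.
\end{restatable}

\begin{remark}\label{infinite}
Finite signal spaces are not essential to Theorem \ref{main}. Suppose a rule as in the theorem is also defined on experiments with general signal spaces, with beliefs measurable in the signal, and remains Blackwell monotone. Then \(\hat\mu=\mu\) almost surely at every experiment whose posterior is not concentrated on a line.
\end{remark}

\section{Collinear Experiments}

Collinear experiments include all those with two states and all those with two realizations. We first ask which errors are possible there, and then what rules them out.

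\subsection{Which Errors Survive?}

Theorem \ref{main} says which profiles a grounded, strictly monotone rule can use at an experiment that is not collinear. The next result answers the same question for the remaining informative experiments.

\begin{restatable}{proposition}{singleprop}\label{single}
Let \(\nu\) be a profile at an informative collinear experiment \(\pi\). Some grounded, strictly Blackwell-monotone rule uses \(\nu\) at \(\pi\) if and only if there is a nondegenerate closed interval \(J\), with \(\mu_0\in J\subseteq H(\pi)\), such that \(\nu\) pays at least as much as the profile censored to \(J\) in every decision problem.
\end{restatable}

For example, any underreaction \(\nu_s=\mu_0+\kappa_s(\mu_s-\mu_0)\) with weights \(\kappa_s\in(0,1]\) qualifies. If \(J\) is small, each \(\nu_s\) lies between the censored belief and \(\mu_s\), and so it pays weakly more by \eqref{between}. Such a profile need not be censored. By Theorem \ref{class}, uncensored profiles can occur at only countably many dilutions of an experiment. That bound is exact.

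\begin{restatable}{proposition}{countprop}\label{countable}
Let \(\pi\) be collinear, with two posteriors strictly on the same side of the prior, and let \(\Lambda\subset(0,1]\) be countable. There is a grounded, strictly Blackwell-monotone rule whose profile at \(\pi^\lambda\) is censored if and only if \(\lambda\notin\Lambda\).
\end{restatable}

The rule truncates to an interval that widens with informativeness and jumps at the prescribed points. At a jump, the DM has room to use the narrower interval after some realizations and the wider one after others.

\subsection{Convex and Focused Updating}

A rule is \emph{convex} if \(v(\pi'')\leq\alpha v(\pi)+(1-\alpha)v(\pi')\) in every decision problem whenever \(\rho''=\alpha\rho+(1-\alpha)\rho'\) with \(\alpha\in[0,1]\). It is \emph{focused} if the belief after a realization \(s\) depends only on the column \(\pi(s|\cdot)\). Propositions 4.3 and 4.4 of \citet{whitmeyer} treat these classes under groundedness. We can do without it.

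\begin{restatable}{proposition}{cfprop}\label{cf}
A convex rule is strictly Blackwell monotone if and only if it is Bayes' law. A focused rule is strictly Blackwell monotone if and only if it is Bayes' law at every informative experiment.
\end{restatable}

A DM who censors cannot use extra information that only distinguishes among posteriors she treats alike. Strict monotonicity then requires this information to move her set \(C\), and either convexity or focus prevents that from always happening. Under a systematic distortion, \(v\) is linear in \(\rho\). Hence the first statement contains Theorem 3.1 of \citet{whitmeyer}.

\appendix

\section{Omitted Proofs}\label{proofs}

\subsection{Proofs of the Lemmas}

\menulemma*
\begin{proof}
If \(\pi\) is uninformative, then \(\pi^\lambda=\pi\), and we let \(\bar A\) contain only the chosen action. Otherwise, let \(\mathcal M\) be the affine space of real \(S\times S\) matrices whose rows sum to one. Products and inverses of such matrices again lie in \(\mathcal M\). Call \(K\in\mathcal M\) \emph{positive} if all its entries are strictly positive. For stochastic \(K\) near the identity \(I\), the garbling \(\pi K\) is an experiment on \(S\), with vectors \(x^K_t=\sum_sK_{st}x_s\). We consider only such \(K\). Note that \(\pi^\lambda=\pi K_\lambda\), where \(K_\lambda=\lambda I+(1-\lambda)P\) and every row of \(P\) is \((p_t)_{t\in S}\). The matrix \(K_\lambda\) is positive for \(\lambda<1\).

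\medskip\noindent\emph{Step 1: \(v(\pi K)\to v^-(\pi)\) as \(K\to I\) through positive matrices.}
Fix a positive \(K\). As \(\lambda\uparrow1\), we have \(K_\lambda^{-1}K\to K\), so \(K_\lambda^{-1}K\) is eventually stochastic. Then \(\pi^\lambda\succeq\pi K\), and hence \(v(\pi K)\leq v^-(\pi)\). Next fix \(\lambda<1\). As \(K\to I\), we have \(K^{-1}K_\lambda\to K_\lambda\), so eventually \(\pi K\succeq\pi^\lambda\). Thus \(\liminf_{K\to I}v(\pi K)\geq v(\pi^\lambda)\). Let \(\lambda\uparrow1\).

\medskip\noindent\emph{Step 2: every neighborhood of \(I\) contains a positive \(K\) such that}
\begin{equation}\label{menuK}
v(\pi K)=\sum_s\max_{a\in\bar A}x_s^K\cdot u(a)\quad\text{for some nonempty }\bar A\subseteq A.
\end{equation}
Each plan \(b\colon S\to A\) defines an affine function \(f_b(K)=\sum_tx^K_t\cdot u(b_t)\) on \(\mathcal M\). Let \(g_1,\dots,g_m\) be the distinct functions obtained in this way. Any two of them agree only on a nowhere dense set, so the given neighborhood contains in its interior a positive matrix at which they take \(m\) different values. By continuity, after relabeling, the neighborhood contains a nonempty open set \(O\) of positive matrices such that
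\begin{equation}\label{ranks}
g_i(K)<g_j(K')\qquad\text{for all }i<j\text{ and all }K,K'\in O.
\end{equation}
For \(K\in O\), let \(i(K)\) be the index of the function defined by the DM's plan at \(\pi K\), so that \(v(\pi K)=g_{i(K)}(K)\). Choose \(K\in O\) to minimize \(i(K)\), and let \(b\) be her plan there.

Take \(s\neq t\), and let \(G\) be the garbling that replaces \(s\) by \(t\) with probability \(\varepsilon>0\) and changes nothing else. For small \(\varepsilon\), we have \(KG\in O\). Since \(v(\pi KG)\leq v(\pi K)\), \eqref{ranks} gives \(i(KG)\leq i(K)\), and minimality gives equality. Therefore
\[0\geq v(\pi KG)-v(\pi K)=f_b(KG)-f_b(K)=\varepsilon\,x^K_s\cdot\big(u(b_t)-u(b_s)\big).\]
As \(s\) and \(t\) are arbitrary, \eqref{menuK} holds with \(\bar A=b(S)\).

\medskip\noindent\emph{Step 3.} Take a sequence of matrices from Step 2 that converges to \(I\). As \(A\) is finite, \(\bar A\) is constant along a subsequence. Pass to the limit in \eqref{menuK} using Step 1.
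\end{proof}

\geolemma*
\begin{proof}
We claim that
\begin{equation}\label{ray}
\nu_s\in[\nu_t,\mu_s]\qquad\text{for all }s,t\in S.
\end{equation}
If this fails for some \(s,t\), the bets with \(w\cdot\nu_s>0>\max\{w\cdot\nu_t,\,w\cdot\mu_s\}\) form a nonempty open set. It stays nonempty and open when we delete the hyperplanes \(w\cdot\sum_{r\in T}x_r=0\), one for each nonempty \(T\subseteq S\). A remaining bet is accepted after \(s\) and declined after \(t\). The accepting and declining sets are both nonempty, so \(v_w(\pi,\nu)\) is neither \(0\) nor \(w\cdot\mu_0\). Accepting after \(s\) is a strict mistake, so \(v_w(\pi,\nu)<V_w(\pi)\). This contradicts the hypothesis and proves \eqref{ray}.

If \(\nu\) is constant or Bayesian, we are done. Otherwise, pick \(s\) with \(\nu_s\neq\mu_s\), and let \(L\) be the line through these two points. By \eqref{ray}, every \(\nu_t\) lies on \(L\). For each \(t\) there is an \(r\) with \(\nu_r\neq\nu_t\), and then \(\nu_t\in[\nu_r,\mu_t]\) puts \(\mu_t\) on \(L\) as well. So \(\pi\) is collinear.

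Identify \(L\) with \(\R\), and let \(l<h\) be the smallest and largest of the \(\nu_t\). By \eqref{ray}, \(\nu_t>l\) implies \(\mu_t\geq\nu_t\), and \(\nu_t<h\) implies \(\mu_t\leq\nu_t\). Hence \([l,h]\subseteq H(\pi)\), and each \(\nu_t\) is the point of \([l,h]\) nearest to \(\mu_t\).
\end{proof}

Before the third lemma, we record two facts. First, in any decision problem, for beliefs \(c,d\) and any \(\mu\in\R^\Theta\),
\begin{equation}\label{between}
d\in[c,\mu]\quad\Longrightarrow\quad\mu\cdot u(a^*(d))\geq\mu\cdot u(a^*(c)).
\end{equation}
This is trivial if \(d=c\). Otherwise \(d=(1-\tau)c+\tau\mu\) with \(\tau>0\). The vector \(z=u(a^*(d))-u(a^*(c))\) satisfies \(d\cdot z\geq0\geq c\cdot z\), so \(\mu\cdot z\geq0\).

Second, if \(\nu\) is censored to \(C\), then \(\nu_s\in C\) and \(\nu_s\in[c,\mu_s]\) for every \(c\in C\). By \eqref{between},
\begin{equation}\label{WC}
v(\pi,\nu)=\E_\rho W_C(\mu),\qquad\text{where }W_C(\mu)\coloneqq\sup_{c\in C}\mu\cdot u(a^*(c)).
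\end{equation}
The function \(W_C\) is convex and Lipschitz on \(\R^\Theta\). For a bet, \eqref{WC} equals \(0\) if the DM declines at every belief in \(C\), equals \(w\cdot\mu_0\) if she accepts at every belief in \(C\), and equals \(V_w(\pi)\) otherwise.

\complemma*
\begin{proof}
(i) If \(C\supseteq C'\), then \(\E_\rho W_C\geq\E_{\rho'}W_C\geq\E_{\rho'}W_{C'}\). If \(C'=\{c'\}\) and \(c\in C\cap[c',\mu_0]\), then by \eqref{between},
\[\E_\rho W_C\geq\mu_0\cdot u(a^*(c))\geq\mu_0\cdot u(a^*(c'))=v(\pi',\nu').\]

(ii) Suppose first that \(C'=\{c'\}\). Then \(C\) misses \([c',\mu_0]\). Every bet that is negative on \(C\) and positive on this segment has \(v_w(\pi,\nu)=0<w\cdot\mu_0=v_w(\pi',\nu')\).

Now suppose \(C'\) is not a singleton. As \(C'\not\subseteq C\), the polytope \(\conv(C\cup C')\) has a vertex \(e\in C'\setminus C\). Pick \(e'\in C'\setminus\{e\}\). Since \(e\) is a vertex, it is not in \(\conv(C\cup\{e'\})\). Take any bet that is positive at \(e\) and negative on that set. Then \(v_w(\pi,\nu)=0\), whereas \(v_w(\pi',\nu')=V_w(\pi')\). The latter is positive because \(e\in C'\subseteq H(\pi')\). In both cases the bets described form a nonempty open set.

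(iii) If one of the sets is not a singleton, the other contains it. Then neither is a singleton and each contains the other. If they are \(\{c\}\) and \(\{c'\}\), then \(c\in[c',\mu_0]\) and \(c'\in[c,\mu_0]\), so \(c=c'\). The last statement follows by applying (ii) in both directions.
\end{proof}

Parts (ii) and (iii) have a consequence that we use several times:
\begin{equation}\label{strictbet}
C\dom C'\text{ and }C\neq C'\quad\Longrightarrow\quad v_w(\pi,\nu)>v_w(\pi',\nu')\text{ for some bet }w.
\end{equation}

\subsection{Theorem \ref{class} Proof}

\classthm*
\begin{proof}
(i) Let \(\nu\) be any limit point of \(\hat\mu(\pi^\lambda)\) as \(\lambda\uparrow1\). If \(w\cdot\nu_s\neq0\) for all \(s\), then along the corresponding sequence the DM eventually accepts exactly when \(w\cdot\nu_s>0\). Thus
\begin{equation}\label{generic}
v_w(\pi,\nu)=v_w^-(\pi)\qquad\text{on an open dense set of bets.}
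\end{equation}
By Lemmas \ref{menu} and \ref{geo}, \(\nu\) is censored. Any two limit points have equal payoffs on a dense set of bets, so they coincide by Lemma \ref{comp}(iii). As \(\Delta^S\) is compact, the limit \(\hat\mu^-(\pi)\) exists. Let \(C^-(\pi)\) be the set to which it is censored.

If \(\pi\succeq\pi'\), then \(\pi^\lambda\succeq(\pi')^\lambda\) for every \(\lambda\), so \(v_w^-(\pi)\geq v_w^-(\pi')\) for every \(w\). By \eqref{generic} and Lemma \ref{comp}(ii), \(C^-(\pi)\dom C^-(\pi')\). By Lemma \ref{comp}(i), \(U^-\) is Blackwell monotone.

Finally, fix \(\pi\). For each \(w\in\mathbb Q^\Theta\), the nondecreasing function \(\lambda\mapsto v_w(\pi^\lambda)\) has countably many discontinuities. Take \(\lambda\) outside the union of these countable sets. Then \(v_w(\pi^\lambda)=v_w^-(\pi^\lambda)\) for every rational \(w\). By Lemmas \ref{menu} and \ref{geo}, \(\hat\mu(\pi^\lambda)\) is censored. By \eqref{generic}, it pays the same as \(\hat\mu^-(\pi^\lambda)\) on a dense set of bets. The two are equal by Lemma \ref{comp}(iii).

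\medskip
(ii) This is Lemma \ref{comp}(i) and (ii).

\medskip
(iii) Fix \(\pi\succ\pi'\). If \(C(\pi)\neq C(\pi')\), \eqref{strictbet} gives a strict gain. Suppose both sets equal \(C\). If \(C\) is a singleton, the two payoffs are always equal. If \(\dim C\geq2\), both profiles are Bayesian and the quadratic problem gives a strict gain.

If \(\dim C=1\), the posteriors of both experiments lie on the line through \(C\). Identify it isometrically with \(\R\), so that \(C=[l,h]\). On this line \(W_C\) is convex, and by \eqref{between} it is affine on \((-\infty,l]\) and on \([h,\infty)\). It is therefore an affine function plus \(\int_C|\mu-c|\,dm(c)\), for a finite nonnegative measure \(m\). By \eqref{WC},
\[v(\pi)-v(\pi')=\int_C\big(\E_\rho|\mu-c|-\E_{\rho'}|\mu-c|\big)\,dm(c).\]
The integrand is nonnegative and continuous. If it vanishes on \(C\), no problem gives a strict gain. Otherwise it is positive at some \(c\in(l,h)\). A bet worth \(\mu-c\) along the line then gives \(v_w(\pi)=\E_\rho(\mu-c)^+>\E_{\rho'}(\mu-c)^+=v_w(\pi')\).
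\end{proof}

We keep the notation \(C^-(\pi)\). For any Blackwell-monotone rule,
\begin{equation}\label{errs}
U\text{ errs at }\pi\quad\Longrightarrow\quad C^-(\pi)\neq H(\pi).
\end{equation}
Indeed, if \(C^-(\pi)=H(\pi)\), then \eqref{generic} gives \(v_w(\pi)\geq v_w^-(\pi)=V_w(\pi)\) on a dense set of bets. But if \(\hat\mu_s(\pi)\neq\mu_s\), then \(v_w(\pi)<V_w(\pi)\) on the nonempty open set where \(w\cdot\hat\mu_s(\pi)>0>w\cdot\mu_s\).

\subsection{Theorem \ref{main} Proof}

\dichprop*
\begin{proof}
By \eqref{errs} and admissibility, \(C^-(\pi)\) is a singleton. Since \(C^-(\pi)\dom C^-(\pi^\lambda)\), so is each \(C^-(\pi^\lambda)\). Theorem \ref{class}(i) gives the first statement.

If \(U\) is grounded, then \(C^-(\pnull)=\{\mu_0\}\), and \(C^-(\pi)\dom\{\mu_0\}\) forces \(C^-(\pi)=\{\mu_0\}\). Fix \(\lambda<1\). By \eqref{generic}, on a dense set of bets,
\[(w\cdot\mu_0)^+=v_w(\pnull)\leq v_w(\pi^\lambda)\leq v_w^-(\pi)=(w\cdot\mu_0)^+.\]
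By Lemma \ref{geo}, \(\hat\mu(\pi^\lambda)\) is censored. By Lemma \ref{comp}(iii), it is censored to \(\{\mu_0\}\).
\end{proof}

\mainthm*
\begin{proof}
Suppose a grounded Blackwell-monotone rule errs at a \(\pi\) that is not collinear. By Proposition \ref{dich}, \(v(\pi^{1/2})=v(\pnull)\) in every decision problem, although \(\pi^{1/2}\succ\pnull\). So the rule is not strictly Blackwell monotone.

For the converse, define for \(\tau\in[0,1]\)
\[H_\tau(\pi)\coloneqq\mu_0+\tau\big(H(\pi)-\mu_0\big).\]
Consider the censoring rule with \(C(\pi)=H_{\sigma(\pi)}(\pi)\) if \(\pi\) is collinear and \(C(\pi)=H(\pi)\) otherwise. It is grounded, and it errs at every informative collinear experiment because \(\sigma<1\). Its sets depend only on \(\rho\). Let \(\pi\succ\pi'\). If \(\pi\) is not collinear, then \(C(\pi)\supseteq C(\pi')\) and \(\dim C(\pi)\geq2\). If \(\pi\) is collinear, then so is \(\pi'\), and \(C(\pi')\subseteq H_{\sigma(\pi')}(\pi)\subsetneq C(\pi)\). The rule is strictly Blackwell monotone by Theorem \ref{class}.
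\end{proof}

\subsection{Corollary \ref{continuous} and Remark \ref{infinite} Proofs}

\contcor*
\begin{proof}
Sufficiency follows from Theorem \ref{class}(ii). For necessity, apply continuity to \(\pi^\lambda\) as \(\lambda\uparrow1\). Since the \(\mu_s\) are distinct, \(U=U^-\), so \(U\) is a censoring rule.

Continuity also makes \(\E\|\hat\mu-\mu\|\) and \(\E\|\hat\mu-\E\hat\mu\|\) continuous functions of \(\rho\). At each \(\rho\) that is not collinear, exactly one of them vanishes. The set of such \(\rho\) is convex, hence connected, so the same function vanishes on all of it. This set is also dense, since for \(n\geq3\) any mixture that puts positive weight on full information belongs to it. Thus \(U\) is Bayes' law everywhere or ignores every experiment. In the latter case, Theorem \ref{class}(ii) gives the condition on \(c(\pi)\), and \(c(\pnull)=\mu_0\) then forces \(c(\pi)=\mu_0\).
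\end{proof}

\begin{proof}[Proof of Remark \ref{infinite}]
Partition \(\Delta\) into finitely many Borel sets of diameter at most \(\varepsilon\). Let \(\mu^\varepsilon\) be the expectation of the Bayesian posterior \(\mu\) given the cell that contains it. Reporting \(\mu^\varepsilon\) is a finite garbling of the experiment, with posterior \(\mu^\varepsilon\), and \(\|\mu-\mu^\varepsilon\|\leq\varepsilon\) almost surely. The covariance matrix of \(\mu\) has rank at least two, so that of \(\mu^\varepsilon\) does too for small \(\varepsilon\). By Theorem \ref{main}, the DM is Bayesian at this garbling. Monotonicity in the quadratic problem gives
\[\E\|\hat\mu-\mu\|^2\leq\E\|\mu\|^2-\E\|\mu^\varepsilon\|^2=\E\|\mu-\mu^\varepsilon\|^2\leq\varepsilon^2.\]
Let \(\varepsilon\downarrow0\).
\end{proof}

\subsection{Propositions \ref{single} and \ref{countable} Proofs}

The rules constructed below treat experiments with the same \(\rho\) alike, so we need only check pairs \(\pi_1\succ\pi_2\). If the rule is Bayes' law at \(\pi_1\), then \(v(\pi_1)=V(\pi_1)\geq V(\pi_2)\geq v(\pi_2)\), and the first inequality is strict in the quadratic problem. We check the remaining pairs.

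\singleprop*
\begin{proof}
\((\Rightarrow)\) Choose \(\lambda_0<1\) such that \(U\) and \(U^-\) agree at \(\pi^{\lambda_0}\), and put \(J=C^-(\pi^{\lambda_0})\). Groundedness gives \(J\dom\{\mu_0\}\), so \(\mu_0\in J\). Strictness gives \(J\neq\{\mu_0\}\). Hence \(J\) is a nondegenerate subinterval of \(H(\pi)\). For every \(\lambda>\lambda_0\) such that the two rules agree at \(\pi^\lambda\), we have \(C^-(\pi^\lambda)\supseteq J\), and so
\[v(\pi,\nu)\geq v(\pi^\lambda)\geq\E_\rho W_J\big(\lambda\mu+(1-\lambda)\mu_0\big).\]
Let \(\lambda\uparrow1\) through such values and apply \eqref{WC}.

\((\Leftarrow)\) Use \(\nu\) at \(\pi\) and its relabelings. At each \(\pi'\prec\pi\), censor to
\[C(\pi')=\mu_0+\sigma(\pi')\big((J\cap H(\pi'))-\mu_0\big).\]
Use Bayes' law elsewhere. This rule is grounded. If \(\pi\succ\pi_1\succ\pi_2\), then \(\mu_0\) is in the relative interior of the nondegenerate interval \(H(\pi_1)\). So \(J\cap H(\pi_1)\) is nondegenerate, and \(C(\pi_2)\subsetneq C(\pi_1)\). Lemma \ref{comp}(i) and \eqref{strictbet} give the weak and strict comparisons. If \(\pi\succ\pi_2\), then \(C(\pi_2)\subsetneq J\). The same comparisons hold for the profile censored to \(J\) at \(\pi\), and hence for \(\nu\).
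\end{proof}

\countprop*
\begin{proof}
Let \(\mu_s\) and \(\mu_t\) be the two posteriors. Choose \(\kappa\in(0,1)\) so that neither lies in \(H_\kappa(\pi)\). Their dilutions then lie outside \(H_\kappa(\pi^\lambda)\) for every \(\lambda\). Enumerate \(\{\sigma(\pi^\lambda)\colon\lambda\in\Lambda\}\) as \(z_1,z_2,\dots\), and define on \([0,1]\)
\[g(z)\coloneqq\frac\kappa2\Big(z+\sum_{j\colon z_j<z}2^{-j}\Big).\]
This function is strictly increasing and bounded by \(\kappa\), and its right limit \(g(z_j+)\) exceeds \(g(z_j)\). For collinear \(\pi'\), call \(H_{g(\sigma(\pi'))}(\pi')\) its \emph{narrow} interval and \(H_{g(\sigma(\pi')+)}(\pi')\) its \emph{wide} interval.

Let the rule be Bayes' law at experiments that are not collinear. At collinear ones, let it censor to the narrow interval, with one exception. At \(\pi^\lambda\) for \(\lambda\in\Lambda\), and at its relabelings, realization \(s\) is assigned the nearest point of the wide interval. The rule is grounded. At an exceptional experiment, \(s\) and \(t\) receive different beliefs that fall short of their Bayesian posteriors in the same direction. No censored profile does this.

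By \eqref{between}, applied to each realization, the payoff at a collinear experiment lies between the payoffs from censoring to its narrow and wide intervals. Let \(\pi_1\succ\pi_2\) with \(\pi_1\) collinear. Then \(g(\sigma(\pi_1))>g(\sigma(\pi_2)+)\), so the narrow interval of \(\pi_1\) strictly contains the wide interval of \(\pi_2\). Lemma \ref{comp}(i) and \eqref{strictbet} complete the proof.
\end{proof}

\subsection{Proposition \ref{cf} Proof}

\cfprop*
\begin{proof}
Suppose \(U\) is strictly Blackwell monotone and errs at an informative \(\pi\). Put \(C=C^-(\pi)\). By \eqref{errs}, either \(C\) is a singleton, or \(\pi\) is collinear and \(C\) is a proper subinterval of \(H(\pi)\). In both cases some posterior \(\mu_r\) lies outside \(C\).

Pick \(q\neq r\) and a small \(\eta>0\), and let \(y_i=x_r/3+i\eta x_q\) for \(i=1,2,3\). Form \(\pi_1\) from \(\pi\) by replacing \(x_r\) with \(y_1,y_2,y_3\) and \(x_q\) with \((1-6\eta)x_q\). Form \(\pi_0\) from \(\pi_1\) by merging \(y_1\) and \(y_2\). For \(\alpha\in\{1/3,2/3\}\), let \(\pi_\alpha\) induce \(\alpha\rho_1+(1-\alpha)\rho_0\). The posteriors of \(y_1\), \(y_2\), \(y_3\) and \(y_1+y_2\) are distinct and tend to \(\mu_r\) as \(\eta\downarrow0\). For small \(\eta\), these are therefore experiments, and
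\[\pi\succeq\pi_1\succ\pi_{2/3}\succ\pi_{1/3}\succ\pi_0.\]

Dilute the four experiments by a common \(\lambda\), and call the dilutions of those four posteriors the \emph{cluster}. Choose \(\eta\) small and \(\lambda\) near one so that the convex hull of the cluster misses \(C\). By Theorem \ref{class}(i), we may also require that \(U\) and \(U^-\) agree at all four \(\pi_\alpha^\lambda\). Write \(C_\alpha=C^-(\pi_\alpha^\lambda)\).

Since \(C\dom C_\alpha\), each \(C_\alpha\) is a singleton or a subinterval of \(C\). Either way, censoring to \(C_\alpha\) sends the whole cluster to one belief. Outside the cluster the four experiments have the same vectors \(x_s\), so their vectors in the cluster have the same sum. It follows that if \(C_\alpha=C_\beta\), then \(v(\pi_\alpha^\lambda)=v(\pi_\beta^\lambda)\) in every decision problem. By strictness, the four sets \(C_\alpha\) are distinct.

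Suppose \(U\) is focused. The experiments \(\pi_1^\lambda\) and \(\pi_0^\lambda\) share the column that comes from \(y_3\) and all columns outside the cluster. In each of them, every belief the DM holds is held after one of these shared realizations. Thus \(C_1=C_0\), a contradiction.

Suppose instead that \(U\) is convex. Fix a bet \(w\) and let \(f(\alpha)=v_w(\pi_\alpha^\lambda)\). By \eqref{WC}, \(f(\alpha)\) is \(0\) or \(w\cdot\mu_0\) unless the DM accepts at some beliefs in \(C_\alpha\) and declines at others. In that case \(f(\alpha)=V_w(\pi_\alpha^\lambda)\), and \(w\) changes sign along the line at a point of \(C\). It then has one sign on the cluster, so \(V_w(\pi_\beta^\lambda)\) is the same for all \(\beta\). Hence \(f\) takes at most three values on \(\{0,1/3,2/3,1\}\). Dilution commutes with mixing, so monotonicity and convexity give
\[0\leq f(1/3)-f(0)\leq f(2/3)-f(1/3)\leq f(1)-f(2/3).\]
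If the first difference were positive, \(f\) would take four values. So \(f(0)=f(1/3)\) for every bet, and Lemma \ref{comp}(iii) gives \(C_0=C_{1/3}\), again a contradiction.

In both classes, then, \(U\) is Bayes' law at every informative experiment. An equal mixture of an informative \(\pi\) and \(\pnull\) is informative, so a convex \(U\) satisfies
\[\tfrac12V(\pi)+\tfrac12V(\pnull)\leq\tfrac12V(\pi)+\tfrac12v(\pnull).\]
By \eqref{quad}, it does not err at \(\pnull\) either.

Conversely, Bayes' law is strictly Blackwell monotone. A focused rule that is Bayes' law at informative experiments holds the same belief at all uninformative ones, where \(v(\pnull)\leq V(\pnull)\). It is therefore strictly Blackwell monotone as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Blackwell(1953)]{blackwell}
Blackwell, D. (1953). Equivalent comparisons of experiments. \emph{Annals of Mathematical Statistics} 24, 265--272.

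\bibitem[Braghieri(2023)]{braghieri}
Braghieri, L. (2023). Biased decoding and the foundations of communication. CESifo Working Paper 10432.

\bibitem[Caplin and Martin(2015)]{caplinmartin}
Caplin, A. and D. Martin (2015). A testable theory of imperfect perception. \emph{Economic Journal} 125, 184--202.

\bibitem[Cheng and Kim(2026)]{chengkim}
Cheng, X. and Y. Kim (2026). On the monotonicity of information measures. arXiv:2404.15158.

\bibitem[de Clippel and Zhang(2022)]{declippel}
de Clippel, G. and X. Zhang (2022). Non-Bayesian persuasion. \emph{Journal of Political Economy} 130, 2594--2642.

\bibitem[Iqbal and Rainforth(2026)]{iqbal}
Iqbal, S. and T. Rainforth (2026). Designing experiments for external decision makers. arXiv:2610.22032.

\bibitem[Jakobsen(2025)]{jakobsen}
Jakobsen, A. M. (2025). Coarse Bayesian updating. Manuscript, December 2025.

\bibitem[Morris and Shin(1997)]{morrisshin}
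Morris, S. and H. S. Shin (1997). The rationality and efficacy of decisions under uncertainty and the value of an experiment. \emph{Economic Theory} 9, 309--324.

\bibitem[Noor and Yang(2026)]{noor}
Noor, J. and Y. Yang (2026). Belief updating without complete trust. arXiv:2609.04622.

\bibitem[Whitmeyer(2023)]{whitmeyer}
Whitmeyer, M. (2023). Blackwell-monotone updating rules. arXiv:2302.13956. Result numbers refer to the revised version.

\bibitem[Yang and Yang(2026)]{yangyang}
Yang, F. and K. H. Yang (2026). Stochastic optimization and coupling. arXiv:2603.11448.

\end{thebibliography}

\end{document}
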